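\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ansatz}{Ansatz}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A Direct Proof of the Su--Wood Construction]{A Direct Proof of the Su--Wood Construction of Lagrangian Translators and Special Lagrangians in $\mathbb{C}^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su and Wood showed that two planar curves and an admissible group $G\leq \SU(m-1)$ determine an exact Lagrangian translator or special Lagrangian in $\mathbb{C}^m$. We give a short proof of their theorem which needs no symmetry reduction. The weighted holomorphic volume form pulls back to a positive multiple of a product of three forms, one on a $G$-orbit and one on each curve, and each factor has constant phase.
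\end{abstract}

\maketitle

\section{Introduction}

Special Lagrangians and Lagrangian translators are the solutions of Lagrangian mean curvature flow in $\mathbb{C}^m$ that stand still or move with constant velocity. In the zero-Maslov case the flow has no Type I singularities \cite{Neves}, and these two kinds of soliton are the expected models for its blow-ups. They have been classified under some asymptotic hypotheses (see for instance \cite{Yuan}), but much of what is known comes from explicit examples, such as those of Joyce--Lee--Tsui \cite{JLT} and Castro--Lerma \cite{CL12,CL14}.

Su and Wood \cite{SW} extended the Castro--Lerma surfaces to all dimensions. The purpose of this note is to give a simpler proof of their main theorem, which concerns the following construction.

\begin{ansatz}[Su--Wood]\label{ans}
Fix $m\geq 2$ and $a\in\mathbb{R}$. Take smooth regular curves $\gamma:I_1\to\mathbb{C}$ and $\xi:I_2\to\mathbb{C}$, defined on open intervals, which away from the origin solve
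\begin{equation}\label{eq-curves}
\vec\kappa_\gamma-(m-2)\frac{\gamma^\perp}{|\gamma|^2}=a\gamma^\perp,
\qquad
\vec\kappa_\xi-(m-2)\frac{\xi^\perp}{|\xi|^2}=-a\xi^\perp .
\end{equation}
Let $A$ and $B$ be primitives of $\overline\gamma\gamma'$ and $\overline\xi\xi'$. For a group $G\leq\SU(m-1)$ acting on the first $m-1$ coordinates of $\mathbb{C}^m$, and a linear embedding $\Psi:\mathbb{C}^2\to\mathbb{C}^m$, put
\[
F:G\times I_1\times I_2\to\mathbb{C}^m,\qquad
F(g,x,y):=g\,\Psi\big(\gamma(x)\xi(y),\,B(y)-A(x)\big).
\]
\end{ansatz}

Let $\mu(z)=-\frac12\pi_{\mathfrak g}(iz\overline z^T)$ be the standard moment map of $G$ on $\mathbb{C}^{m-1}$. The group $G$ is called \textit{admissible} if it is compact and connected and some cohomogeneity-one Lagrangian of $\mathbb{C}^{m-1}$ lies in $\mu^{-1}(0)$.

\begin{theorem}[{\cite[Theorem 1.1]{SW}}]\label{thm-main}
Every admissible $G$ has a linear embedding $\Psi:\mathbb{C}^2\to\mathbb{C}^m$ for which the image of $F$ in Ansatz \ref{ans} is:
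\begin{itemize}
\item an exact Lagrangian translator when $a>0$,
\item an exact special Lagrangian when $a=0$.
\end{itemize}
\end{theorem}

As in \cite{SW}, the image is an immersed submanifold away from the axis $\{0\}\times\mathbb{C}$. It meets the axis only if one of the curves passes through the origin. We also obtain the detailed form of the theorem, \cite[Theorem 5.6]{SW}, which gives the Lagrangian angle and a primitive of the Liouville form; see Theorem \ref{thm-precise} and Remark \ref{rem-normalisation}. The embedding will be $\Psi(z_1,z_2)=(z_1p,-z_2)$ for a unit vector $p\in\mu^{-1}(0)$.

\begin{example}
For $G=\SO(m-1)$ one may take $p=(1,0,\ldots,0)$. For the maximal torus $T^{m-2}$ one may take $p=(1,\ldots,1)/\sqrt{m-1}$.
\end{example}

The only earlier proof we know of is the original one. It first sets up a correspondence between cohomogeneity-two Lagrangians in $\mu^{-1}(0)\times\mathbb{C}$ and Lagrangian surfaces in $\mathbb{C}^2$ with a cyclic symmetry, and compares their angles \cite[Section 4.1]{SW}. That step rests on the Sjamaar--Lerman stratification of moment map level sets \cite{SL} and on the structure theory of Madnick--Wood \cite{MW}. The resulting PDE in $\mathbb{C}^2$ is then solved in \cite[Section 5.1]{SW}. The correspondence is of independent interest, but Theorem \ref{thm-main} turns out to need neither it nor the theory behind it. The only result quoted in our proof is the classical formula $\vec H=J\nabla\theta$.

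The ingredients we do use have well-known precedents. For $m=2$ the Jacobian computation is that of Castro--Lerma \cite{CL12}. Products of a planar curve with a minimal Legendrian were studied by Haskins \cite{Haskins}, Joyce \cite{Joyce} and Anciaux \cite{Anciaux}; see Wang \cite{Wang} for a survey. Castro--Urbano \cite{CU} and Anciaux--Castro \cite[Section 5]{AC} combine Legendrians with a Lagrangian surface, and our equation \eqref{eq-cone} is a case of their angle computation. For the minimality of homogeneous examples, which underlies Lemma \ref{lem-orbit}, see Bedulli--Gori \cite{BG}. Lemma \ref{lem-curve} is an integrated form of \cite[Lemma 5.5]{SW}, and the description of translators by the form $e^{z_m}dz_1\wedge\dots\wedge dz_m$ is due to Su \cite{Su}.

\subsection*{Idea of the Proof}

We regard $F$ as a map on $\Sigma\times I_1\times I_2$, where $\Sigma$ is the orbit of $p$, and pull back two forms. The Liouville form becomes exact, which gives the Lagrangian condition at the same time. In the weighted holomorphic volume form, the variables separate:
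\begin{equation}\label{eq-key}
F^*\big(e^{az_m}\Omega_0\big)=\big(|\gamma|^2+|\xi|^2\big)\;\sigma\wedge\big(e^{-aB}\xi^{m-2}d\xi\big)\wedge\big(e^{aA}\gamma^{m-2}d\gamma\big).
\end{equation}
Here $\Omega_0=dz_1\wedge\dots\wedge dz_m$, and $\sigma$ is a nowhere vanishing top-degree form on $\Sigma$. The form $\sigma$ has constant phase because $G\leq\SU(m-1)$, and the other two forms have constant phase because of \eqref{eq-curves}. Both the immersion property and the soliton equation are read off from \eqref{eq-key}.

The proof is in Section \ref{sec-proof}. Section \ref{sec-basepoint}, which is not needed for Theorem \ref{thm-main}, shows that $p$ may be any unit vector of $\mu^{-1}(0)$.

\section{Preliminaries}

We write $z\cdot w=\sum_j z_jw_j$. The Euclidean metric $\langle z,w\rangle$ and the K\"ahler form $\omega_0(z,w)$ are the real and imaginary parts of $\overline z\cdot w$. The Liouville form is $\lambda=\im(\overline z\cdot dz)$, so that $d\lambda=2\omega_0$. A complex-valued function or form has \textit{constant phase} if it equals $e^{ic}$ times a real one, for some constant $c\in\mathbb{R}$.

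\subsection{Lagrangian Translators}

An immersion $F:M^m\to\mathbb{C}^m$ is an \textit{exact Lagrangian} if $F^*\lambda$ is exact; this forces $F^*\omega_0=0$. An oriented Lagrangian immersion satisfies $F^*\Omega_0=e^{i\theta}\mathrm{vol}_M$, where $\theta$ is the \textit{Lagrangian angle}, and its mean curvature vector is $\vec H=J\nabla\theta$ \cite[Chapter III]{HL}.

Let $e_m=(0,\ldots,0,1)$. Since $J$ exchanges the tangent and normal spaces, $\nabla\im F_m=(Je_m)^\top=J(e_m^\perp)$. Therefore
\begin{equation}\label{eq-soliton}
\theta+a\im F_m\ \text{ is constant}\quad\Longrightarrow\quad \vec H=a\,e_m^\perp .
\end{equation}
In this situation $F$ is \textit{special Lagrangian} if $a=0$, and a \textit{translator} with velocity $ae_m$ otherwise.

\subsection{Lie Group Actions}\label{sec-groups}

Following \cite{SW}, a $G$-manifold has \textit{cohomogeneity-$k$} if all its stabilisers are conjugate and its orbits have codimension $k$.

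In the definition of $\mu$, the map $\pi_{\mathfrak g}$ is the orthogonal projection from $\mathfrak u(m-1)$ to $\mathfrak g$ for the inner product $-\tr(XY)$. The inner product of $\mu(z)$ with $X\in\mathfrak g$ is thus $\frac i2\,\overline z\cdot Xz$, and so
\begin{equation}\label{eq-moment}
\mu(z)=0\quad\iff\quad \overline z\cdot Xz=0\ \text{ for all }X\in\mathfrak g.
\end{equation}
If $G$ is admissible, take a nonzero point of a cohomogeneity-one Lagrangian in $\mu^{-1}(0)$ and rescale it. This gives $p\in\mathbb{C}^{m-1}$ with
\begin{equation}\label{eq-p}
|p|=1,\qquad \mu(p)=0,\qquad \dim Gp=m-2.
\end{equation}
We use admissibility only to obtain such a point.

\section{Cohomogeneity-Two Translators and Special Lagrangians}\label{sec-proof}

Fix $p$ satisfying \eqref{eq-p}. Let $\Sigma:=Gp$, and let $q\in\mathbb{C}^{m-1}$ denote the position vector on $\Sigma$. Define a complex $(m-2)$-form on $\Sigma$ by
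\[
\sigma_q(v_1,\ldots,v_{m-2}):=\det(v_1,\ldots,v_{m-2},q).
\]
When $m=2$, the orbit is a point and $\sigma$ is the number $p$.

\subsection{The Orbit and the Curves}

We begin with the individual factors of \eqref{eq-key}.

\begin{lemma}\label{lem-orbit}
On $\Sigma$ we have $\overline q\cdot dq=0$. The form $\sigma$ vanishes nowhere and has constant phase.
\end{lemma}

\begin{proof}
The tangent vectors at $gp$ are $gXp$ with $X\in\mathfrak g$, and $\overline{gp}\cdot gXp=\overline p\cdot Xp=0$ by \eqref{eq-moment}. So $\overline q\cdot dq=0$. In particular $\lambda$ vanishes on $\Sigma$, and hence so does $\omega_0$. An orthonormal basis of $T_p\Sigma$ followed by $p$ is therefore a unitary basis of $\mathbb{C}^{m-1}$. Its determinant is a unit complex number $e^{ic}$, so $e^{-ic}\sigma$ is real and nonzero at $p$. As $\det g=1$ for $g\in G$, the form $\sigma$ is $G$-invariant, and the same holds at every point of $\Sigma$.
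\end{proof}

\begin{lemma}\label{lem-curve}
If $\gamma$ and $\xi$ solve \eqref{eq-curves}, then $e^{aA}\gamma^{m-2}\gamma'$ and $e^{-aB}\xi^{m-2}\xi'$ have constant phase.
\end{lemma}

\begin{proof}
We have $\langle\vec\kappa_\gamma,i\gamma'\rangle=\im(\gamma''/\gamma')$ and $\langle\gamma,i\gamma'\rangle=-\im(\overline\gamma\gamma')$. Pairing the first equation of \eqref{eq-curves} with $i\gamma'$ gives
\[
\im\left(\frac{\gamma''}{\gamma'}+(m-2)\frac{\gamma'}{\gamma}+a\overline\gamma\gamma'\right)=0 .
\]
The bracket is the logarithmic derivative of $f:=e^{aA}\gamma^{m-2}\gamma'$, so $\arg f$ is locally constant where $\gamma\neq0$. Any zero $x_0$ of $\gamma$ is simple, so near it $f$ is $(x-x_0)^{m-2}$ times a continuous nonvanishing function. Thus $\arg f$ has the same value modulo $\pi$ on both sides of $x_0$. For $\xi$, replace $a$ by $-a$.
\end{proof}

\subsection{Proof of the Main Theorem}

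Changing the primitives $A$ and $B$ only translates the image, which affects neither exactness nor the soliton equation. We may therefore assume
\[
A=\tfrac12|\gamma|^2+i\beta_\gamma,\qquad B=\tfrac12|\xi|^2+i\beta_\xi,
\]
where $\beta_\gamma$, $\beta_\xi$ are real primitives of $\im(\overline\gamma\gamma')$, $\im(\overline\xi\xi')$. Let $\widetilde\beta_\gamma$, $\widetilde\beta_\xi$ be real primitives of $|\gamma|^2\beta_\gamma'$, $|\xi|^2\beta_\xi'$.

Choose $\Psi(z_1,z_2):=(z_1p,-z_2)$. Then $F(g,x,y)$ depends on $g$ only through $q=gp$, and we keep the name $F$ for the induced map
\begin{equation}\label{eq-F}
F:\Sigma\times I_1\times I_2\to\mathbb{C}^m,\qquad F(q,x,y)=\big(\gamma(x)\xi(y)\,q,\ A(x)-B(y)\big).
\end{equation}
Let $M:=\{\gamma\xi\neq0\}$ be the part of the domain that is mapped off the axis. Theorem \ref{thm-main} is contained in the next statement.

\begin{theorem}\label{thm-precise}
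For any regular curves $\gamma$ and $\xi$, the map \eqref{eq-F} is a $G$-equivariant, cohomogeneity-two, exact Lagrangian immersion of $M$, with
\begin{equation}\label{eq-liouville}
F^*\lambda=d\Big(\widetilde\beta_\gamma+\widetilde\beta_\xi-\tfrac12\big(|\gamma|^2-|\xi|^2\big)(\beta_\gamma-\beta_\xi)\Big).
\end{equation}
If the curves solve \eqref{eq-curves}, then for a suitable orientation of $M$ and a constant $c$,
\[
\theta=c-a\im F_m\qquad\text{and}\qquad \vec H=a\,e_m^\perp .
\]
\end{theorem}

\begin{proof}
Write $F=(wq,h)$, where $w=\gamma\xi$ and $h=A-B=u+iv$ with $u,v$ real. The map is equivariant, and for $w\neq 0$ the point $(wq,h)$ has the same stabiliser as $q$. This gives the claim about cohomogeneity.

\textit{The Liouville form.} Since $|q|=1$ and $\overline q\cdot dq=0$,
\[
F^*\lambda=\im\big(\overline w\,dw+\overline h\,dh\big)=|\xi|^2d\beta_\gamma+|\gamma|^2d\beta_\xi+2u\,dv-d(uv).
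\]
Substituting $2u=|\gamma|^2-|\xi|^2$ and $v=\beta_\gamma-\beta_\xi$ leaves $|\gamma|^2d\beta_\gamma+|\xi|^2d\beta_\xi-d(uv)$, which is \eqref{eq-liouville}.

\textit{The volume form.} Expand the wedge product of the forms $d(wq_j)=w\,dq_j+q_j\,dw$, for $1\leq j\leq m-1$. The term without $dw$ vanishes because $\dim\Sigma=m-2$, and the other terms sum to $w^{m-2}\sigma\wedge dw$. Hence
\begin{equation}\label{eq-cone}
F^*\Omega_0=w^{m-2}\,\sigma\wedge dw\wedge dh .
\end{equation}
Moreover,
\[
dw\wedge dh=(\xi\,d\gamma+\gamma\,d\xi)\wedge(\overline\gamma\,d\gamma-\overline\xi\,d\xi)=\big(|\gamma|^2+|\xi|^2\big)\,d\xi\wedge d\gamma .
\]
Multiplying \eqref{eq-cone} by $e^{ah}=e^{aA}e^{-aB}$ now gives \eqref{eq-key}.

The right-hand side of \eqref{eq-key} vanishes nowhere on $M$, so $F$ is an immersion there, and by \eqref{eq-liouville} it is an exact Lagrangian. If \eqref{eq-curves} holds, Lemmas \ref{lem-orbit} and \ref{lem-curve} show that the right-hand side is $e^{ic}$ times a real form, for some constant $c$. Orient $M$ by this real form. The left-hand side is $e^{aF_m+i\theta}\mathrm{vol}_M$, so we may take $\theta=c-a\im F_m$, and \eqref{eq-soliton} finishes the proof.
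\end{proof}

\begin{remark}\label{rem-normalisation}
Replacing $p$ by $e^{i\phi}p$ adds $(m-1)\phi$ to $c$, so for given curves we can arrange $c=0$. For $a>0$, replacing $\Psi$ by $a\Psi$ makes the velocity $e_m$. We then have $\theta=0$ if $a=0$ and $\theta=-\langle F,Je_m\rangle$ if $a>0$, which are the normalisations of \cite[Theorem 5.6]{SW}.

The embedding used in \cite{SW} has $z_2$ in place of our $-z_2$. It gives a congruent Lagrangian, whose velocity is $-ae_m$ rather than $ae_m$. (The sign of $a$ is reversed between Lemma 5.5 and the proof of Proposition 5.4 there.) For $m=2$ our sign agrees with \cite{CL12}.
\end{remark}

\begin{remark}
Apart from the statements about symmetry, the proof uses only the conclusions of Lemma \ref{lem-orbit}, which say that $\Sigma$ is special Legendrian. The orbit can therefore be replaced by any special Legendrian immersion $q:\Sigma^{m-2}\to\mathbb{S}^{2m-3}$.
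\end{remark}

\section{The Choice of Base Point}\label{sec-basepoint}

In \cite[Theorem 5.6]{SW} the construction may start from any complex line in $\mu^{-1}(0)$. This freedom comes from the following fact, which \cite{SW} takes from \cite[Proposition 4.11]{MW}. We include an elementary proof, so that this version of the theorem is also independent of the structure theory.

\begin{proposition}
If $p$ satisfies \eqref{eq-p}, then $\mu^{-1}(0)$ is the cone $C:=\{wq: w\in\mathbb{C},\ q\in Gp\}$. Consequently every unit vector of $\mu^{-1}(0)$ satisfies \eqref{eq-p}.
\end{proposition}

\begin{proof}
The cone $C$ is closed, and it lies in $\mu^{-1}(0)$ by \eqref{eq-moment} and Lemma \ref{lem-orbit}. The unitary basis in the proof of that lemma gives, for each nonzero $\zeta\in C$, a real orthogonal splitting
\[
\mathbb{C}^{m-1}=\mathbb{C}\zeta\oplus\mathfrak g\zeta\oplus i\mathfrak g\zeta .
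\]
In particular $C$ spans $\mathbb{C}^{m-1}$, since its complex span contains $p$ and $\mathfrak gp$.

Let $z\in\mu^{-1}(0)$ be nonzero, and let $\zeta$ be a point of $C$ nearest to $z$. Some complex line in $C$ is not orthogonal to $z$, so $\zeta\neq0$. By minimality $z-\zeta$ is orthogonal to $\mathbb{C}\zeta\oplus\mathfrak g\zeta$. Thus $z=\zeta+S\zeta$, where $S=iX$ for some $X\in\mathfrak g$. The function $t\mapsto\langle z,e^{tX}\zeta\rangle$ has a maximum at $t=0$, so $\langle z,S^2\zeta\rangle=-\langle z,X^2\zeta\rangle\geq0$. Applying \eqref{eq-moment} to $z$ and to $\zeta$, we find
\[
0=\langle z,Sz\rangle=\langle z,S\zeta\rangle+\langle z,S^2\zeta\rangle\geq\langle\zeta+S\zeta,S\zeta\rangle=|z-\zeta|^2 .
\]
Hence $z=\zeta\in C$.
\end{proof}

\end{document}
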